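\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\alf}[2]{\alpha_{#1\backslash #2}}
\newcommand{\bet}[2]{\beta_{#1\backslash #2}}
\newcommand{\off}[2]{m_{#1\to #2}}
\newcommand{\di}{\partial i}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}

\title{A Short Convergence Proof for Bargaining on Exchange Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an exchange network, players pair up along the edges of a weighted
graph, and each pair divides the weight of its edge. Kanoria, Bayati,
Borgs, Chayes and Montanari introduced a local dynamics for this
negotiation. They proved that it converges in polynomial time to the
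Nash bargaining solution, provided this solution is unique and has a
positive gap. Their proof decomposes the network into paths, blossoms
and bicycles, and compares the dynamics on each piece with a random walk.

We give a short, self-contained proof that needs neither the
decomposition nor random walks. It also removes the uniqueness
assumption, weakens the gap condition, and lowers the dependence on the
number of players from $n^7$ to $n^4$.

The main ingredient is a static inequality, valid on every graph: an
allocation on a matching $M$ that is balanced up to an error $\eta$ lies
within $|M|^2\eta$ of an exactly balanced one.
\end{abstract}

\section{Introduction and main results}

How much a trader earns depends on whom else she could trade with, and
on the alternatives that those traders have in turn. Exchange networks
are a standard model of this dependence. There are $n$ players, the nodes
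of a graph $G=(V,E)$ with $E\neq\emptyset$. Each edge $(i,j)$ is a possible
deal worth $w_{ij}>0$, and nobody may enter more than one deal. We write
$W$ for the largest weight and $\di$ for the set of neighbors of $i$.
All norms are sup norms, and a maximum over the empty set is $0$.

Given a matching $M$, let $i'$ denote the partner of a matched node $i$.
An \emph{allocation} on $M$ is a vector $\gamma\in\mathbb{R}^V$ that
vanishes at unmatched nodes and satisfies $\gamma_i+\gamma_{i'}=w_{ii'}$
at matched ones. If $\gamma\ge0$, the pair $(M,\gamma)$ is an
\emph{outcome}. The \emph{best alternative} and the \emph{surplus} of a
matched node $i$ are
\[
 a_i(\gamma)=\max_{k\in\di\setminus i'}(w_{ik}-\gamma_k)_+\,,\qquad
 s_i(\gamma)=\gamma_i-a_i(\gamma)\,.
\]
A \emph{Nash bargaining (NB) solution} \cite{Rochford,CookY,KT} is an
outcome with two further properties.

\smallskip
\noindent\emph{Stability.} $\gamma_i+\gamma_j\ge w_{ij}$ for every
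$(i,j)\in E\setminus M$.

\noindent\emph{Balance.} $s_i(\gamma)=s_{i'}(\gamma)$ for every matched $i$.

\subsection{The natural dynamics}

Kanoria et al.\ \cite{KBBCM} proposed the following model of negotiation.
Its state is a \emph{message vector} $\alpha\in[0,W]^{2|E|}$, whose entry
$\alf{i}{j}$ is what $i$ expects to earn without her neighbor $j$. The
state determines the \emph{offers}
\begin{equation}\label{eq:offer}
 \off{i}{j}=(w_{ij}-\alf{i}{j})_+
 -\tfrac12\,(w_{ij}-\alf{i}{j}-\alf{j}{i})_+
\end{equation}
and the \emph{earning estimates} $\Gamma_i(\alpha)=\max_{k\in\di}\off{k}{i}$.
For a fixed damping factor $\kappa\in(0,1)$, the \emph{natural dynamics} is
\begin{equation}\label{eq:update}
 \alpha^{t+1}=(1-\kappa)\,\alpha^t+\kappa\,\sT\alpha^t,\qquad
 (\sT\alpha)_{i\backslash j}=\max_{k\in\di\setminus j}\off{k}{i}\,.
\end{equation}

\subsection{Main results: Convergence and pairing}\label{sec:results}

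The main theorem of \cite{KBBCM} (Theorem 2 there) assumes that $G$ has a
unique NB solution, with gap $\sigma>0$. It states that, from any initial
message vector, $\Gamma(\alpha^t)$ is within $\eps$ of that solution for all
$t\ge Cn^7(W/\sigma+\log(1+\sigma/\eps))$, where $C$ does not depend on the
instance.

We say that a stable outcome has \emph{margin} $\sigma$ if every matched
node has surplus at least $\sigma$. A solution with gap $\sigma$ has margin
$\sigma$ (see Section \ref{sec:gap}). The following result therefore
contains that theorem.

\begin{theorem}\label{thm:main}
Suppose $G$ has a stable outcome with matching $M$ and margin $\sigma>0$.
Set
\[
 N=\left\lceil\frac{256\,n^4}{\kappa(1-\kappa)}\right\rceil,\qquad
 T_*(\eps)=N\left(\frac{4W}{\sigma}
 +\log_2\Big(1+\frac{\sigma}{\eps}\Big)\right).
\]
From any $\alpha^0\in[0,W]^{2|E|}$, the natural dynamics converges to a
limit $\alpha^\infty$ such that $(M,\Gamma(\alpha^\infty))$ is an NB
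solution. For all $\eps>0$ and $t\ge T_*(\eps)$,
\[
 \|\Gamma(\alpha^t)-\Gamma(\alpha^\infty)\|
 \le\|\alpha^t-\alpha^\infty\|\le\eps\,.
\]
\end{theorem}

In particular, fast convergence does not require a unique solution, as the
authors of \cite{KBBCM} suspected. Their result on the emergence of the
matching (Theorem 3 there) extends in the same way.

\begin{theorem}\label{thm:pairing}
In the setting of Theorem \ref{thm:main}, let $t\ge T_*(\sigma/3)$. At time
$t$, the nodes left unmatched by $M$ receive only zero offers. Each matched
node receives a positive offer from its partner, strictly larger than any
other offer it receives.
\end{theorem}

\subsection{Related work}

Kleinberg and Tardos \cite{KT} showed how to compute NB solutions in
polynomial time. The decomposition produced by their algorithm underlies the
proof in \cite{KBBCM}. Draief and Vojnovi\'c \cite{DV} analyzed the path
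process used in that proof, and report an improvement of the exponent $7$ to
$4+\delta$, for any $\delta>0$, still under a positive gap condition.

The closest work is the sequel to \cite{KBBCM} by the same authors
\cite{BBCKM}. They recognized \eqref{eq:update} as an averaged iteration of
a nonexpansive map, and showed that it always converges. Using a theorem of
Baillon and Bruck \cite{BB}, they obtained
$\|\sT\alpha^t-\alpha^t\|=O(W/\sqrt t)$, and they related approximate fixed
points to approximately balanced outcomes. We use both ideas. Their rate
measures how well the fixed point equations are satisfied. It does not bound
the distance to a solution, and so does not yield the theorem of
\cite{KBBCM}. The missing step is our Lemma \ref{lem:round}, which to our
knowledge is new. Deriving geometric convergence from an error bound of this
kind is a standard strategy in optimization \cite{LT}.

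Azar et al.\ \cite{Azar} proved convergence of a different process, which
rebalances the edges of a fixed matching. Celis, Devanur and Peres
\cite{CDP} gave a polynomial rate for it on a class of unweighted graphs.
The walk along best alternatives in our Lemma \ref{lem:walk} is the one used
in \cite[Propositions 5 and 6]{Azar} to deduce approximate stability from
approximate balance. Here a second allocation provides a quantity that
increases along the walk, so we need not classify the shapes it can trace.

\subsection{Outline of the proof}

The proof combines two estimates.

\smallskip
\noindent{\bf 1.} Damping makes the residual $\|\sT\alpha^t-\alpha^t\|$
small. This uses only that $\sT$ is nonexpansive.

\noindent{\bf 2.} Near the NB solutions, the distance to them is at most
$2n^2$ times the residual. This involves no dynamics.

\subsubsection{The gap and the margin of a solution}\label{sec:gap}

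The Kleinberg--Tardos construction of an NB solution divides the matched
nodes into structures $\mathcal C_1,\dots,\mathcal C_k$. All nodes of
$\mathcal C_q$ have the same surplus $\sigma_q$, and
$\sigma_1\le\dots\le\sigma_k$. The definition of gap $\sigma$ in
\cite[Section 1.4.1]{KBBCM} requires $\sigma_1\ge\sigma$, the separation
$\sigma_{q+1}-\sigma_q\ge\sigma$, and a condition on the chords of each
structure. The first requirement says exactly that the solution has margin
$\sigma$. We use nothing else about the gap or the construction.

\subsubsection{Convergence}

We start from an observation of \cite{KBBCM}.

\begin{lemma}\label{lem:nonexp}
The map $\sT$ sends $[0,W]^{2|E|}$ into itself. The maps $\sT$ and $\Gamma$,
and the step $\alpha^t\mapsto\alpha^{t+1}$, are nonexpansive (that is,
$1$-Lipschitz).
\end{lemma}

\begin{proof}
Considering both signs of $w_{ij}-\alf{i}{j}-\alf{j}{i}$, we can rewrite
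\eqref{eq:offer} as
\[
 \off{i}{j}=\Big(\min\big\{w_{ij}-\alf{i}{j},\;
 \tfrac12(w_{ij}-\alf{i}{j}+\alf{j}{i})\big\}\Big)_+ .
\]
This function of $\alpha$ is nonexpansive and takes values in $[0,W]$.
Maxima and convex combinations preserve both properties.
\end{proof}

The first estimate is due to Baillon and Bruck \cite{BB}, who obtained a
better constant. Appendix \ref{app:residual} proves it by a short induction.

\begin{lemma}\label{lem:residual}
Let $(\beta^t)$ be a trajectory of \eqref{eq:update} that starts within
distance $\rho$ of a fixed point of $\sT$. Then
$\|\sT\beta^t-\beta^t\|\le4\rho/\sqrt{\kappa(1-\kappa)t}$ for all $t\ge1$.
\end{lemma}

To state the second, associate with each allocation $\gamma$ on $M$ the
vector $A(\gamma)$ given by
\[
 A(\gamma)_{i\backslash j}=
 \begin{cases}
  a_i(\gamma)&\text{if }(i,j)\in M,\\
  \gamma_i&\text{if }(i,j)\in E\setminus M.
 \end{cases}
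\]
The map $A$ is nonexpansive. Let
\[
 \cF=\{A(\gamma):(M,\gamma)\text{ is an NB solution}\},\qquad
 U(\alpha)=\operatorname{dist}(\alpha,\cF).
\]
The NB solutions on $M$ form a closed subset of $[0,W]^V$, so $\cF$ is a
compact set of message vectors.

\begin{lemma}\label{lem:key}
Under the hypothesis of Theorem \ref{thm:main}, the following hold.
\begin{itemize}
\item[(a)] The set $\cF$ is nonempty. For every NB solution $(M,\gamma)$,
$\sT A(\gamma)=A(\gamma)$ and $\Gamma(A(\gamma))=\gamma$.
\item[(b)] If $\beta$ is a message vector with $U(\beta)\le\sigma/2$, then
$U(\beta)\le2n^2\,\|\sT\beta-\beta\|$.
\end{itemize}
\end{lemma}

Sections \ref{sec:static} and \ref{sec:fixed} prove this lemma. We first
deduce the main theorem.

\begin{proof}[Proof (Theorem \ref{thm:main})]
Fix $t$, and put $\Delta=U(\alpha^t)$ and $\rho=\min(\Delta,\sigma/2)$. Let
$\alpha^*$ be a point of $\cF$ nearest to $\alpha^t$. Start a second
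trajectory at the point $\beta^0$ of the segment $[\alpha^*,\alpha^t]$ at
distance $\rho$ from $\alpha^*$. It stays within $\rho$ of the fixed point
$\alpha^*$, so Lemmas \ref{lem:key}(b) and \ref{lem:residual} give
$U(\beta^N)\le2n^2\cdot4\rho/(16n^2)=\rho/2$. Also
$\|\alpha^{t+N}-\beta^N\|\le\|\alpha^t-\beta^0\|=\Delta-\rho$. Hence
\[
 U(\alpha^{t+N})\le\Delta-\tfrac12\min(\Delta,\sigma/2)\,.
\]
Thus each block of $N$ steps lowers $U$ by at least $\sigma/4$ while
$U>\sigma/2$, and at least halves it afterwards. Since $U(\alpha^0)\le W$,
we have $U\le\sigma/2$ after $\lceil4W/\sigma\rceil-2$ blocks (note that
$\sigma\le W/2$). After $\lceil\log_2(1+\sigma/\eps)\rceil$ more blocks,
$U\le\eps/2$.

So by time $T_*(\eps)$ the trajectory has entered a closed ball of radius
$\eps/2$ centered in $\cF$. By Lemma \ref{lem:nonexp} it never leaves this
ball. As $\eps$ is arbitrary, the trajectory is Cauchy and its limit
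$\alpha^\infty$ lies in $\cF$. The limit also lies in the ball, so
$\|\alpha^t-\alpha^\infty\|\le\eps$ for $t\ge T_*(\eps)$. The assertions
about $\Gamma$ follow from Lemmas \ref{lem:nonexp} and \ref{lem:key}(a).
\end{proof}

\section{Nearly balanced allocations}\label{sec:static}

In this section $M$ is any nonempty matching. Allocations on $M$ need not be
stable or nonnegative. We call an allocation $g$ \emph{$\eta$-balanced} if
$|s_i(g)-s_{i'}(g)|\le\eta$ for every matched $i$.

We represent the option of not trading by a fictitious unmatched node $o$,
with $w_{io}=0$ for all $i$ and $\gamma_o=0$ in every allocation. Then
\begin{equation}\label{eq:min}
 s_i(\gamma)=\min_{j\in(\di\setminus i')\cup\{o\}}
 (\gamma_i+\gamma_j-w_{ij})\,.
\end{equation}
Call a minimizer $j$ a \emph{best option} of $i$ under $\gamma$. For such a
$j$, the pair $(i,j)$ also appears in the minima that define $s_j(\gamma)$
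and $s_i(g)$. Therefore
\begin{align}
 s_j(\gamma)&\le s_i(\gamma)
 &&\text{if $j$ is matched,}\label{eq:mono}\\
 s_i(g)&\le s_i(\gamma)+(g_i-\gamma_i)+(g_j-\gamma_j)
 &&\text{for every allocation $g$.}\label{eq:compare}
\end{align}
The difference $x$ of two allocations vanishes at unmatched nodes, and
satisfies $x_{i'}=-x_i$ at matched ones.

\begin{lemma}\label{lem:walk}
Let $g$ be an $\eta$-balanced allocation, $\gamma$ any allocation, and
$x=g-\gamma$. Let $i$ be a matched node with $x_i\ge0$. If
$s_k(\gamma)\ge\lambda$ for every matched $k$ with $x_k\ge x_i$, then
$s_{i'}(g)\ge\lambda-|M|\eta$.
\end{lemma}

\begin{proof}
We walk on the matched nodes $k$ with $x_k\ge x_i$, starting at $i$ and
stopping as soon as $s_k(g)\ge\lambda$. If $s_k(g)<\lambda$, let $j$ be a
best option of $k$ under $g$. By \eqref{eq:compare}, with the two
allocations interchanged,
\[
 x_k+x_j\le s_k(g)-s_k(\gamma)<0\,.
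\]
Hence $x_j<-x_k\le0$, so $j$ is matched and $x_{j'}>x_k$. We move to $j'$.
By \eqref{eq:mono}, $s_{j'}(g)\le s_j(g)+\eta\le s_k(g)+\eta$.

Since $|x_k|$ increases strictly, the visited nodes lie on distinct edges of
$M$. The walk thus stops after at most $|M|-1$ moves, each of which raises
the surplus under $g$ by at most $\eta$. So
$\lambda\le s_i(g)+(|M|-1)\eta\le s_{i'}(g)+|M|\eta$.
\end{proof}

\begin{lemma}\label{lem:round}
Every $\eta$-balanced allocation $g$ lies within distance $|M|^2\eta$ of a
balanced allocation.
\end{lemma}

\begin{proof}
Let $\sB$ be the edge-balancing map \cite{Rochford,CookY}, which sends an
allocation $\gamma$ to the allocation with
\[
 (\sB\gamma)_i=\tfrac12\big(w_{ii'}+a_i(\gamma)-a_{i'}(\gamma)\big)
 =\gamma_i-\tfrac12\big(s_i(\gamma)-s_{i'}(\gamma)\big)
\]
at matched nodes. The first expression shows that $\sB$ is nonexpansive. We
regularize it in the manner of Browder \cite{Browder}. For $\tau\in(0,1)$,
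the map $\gamma\mapsto(1-\tau)\sB\gamma+\tau g$ is a strict contraction of
the affine space of allocations. Let $\gamma$ be its fixed point and
$x=g-\gamma$. The fixed point equation reads
\begin{equation}\label{eq:tilt}
 s_k(\gamma)-s_{k'}(\gamma)=\frac{2\tau}{1-\tau}\,x_k
 \qquad\text{for every matched $k$.}
\end{equation}
It suffices to show that $\|x\|\le|M|^2\eta$ for each $\tau$. Indeed, the
fixed points then have a limit point as $\tau\to0$, and it is balanced by
\eqref{eq:tilt}.

The set $\{0\}\cup\{|x_k|:k\in V\}$ has at most $|M|+1$ elements. So it is
enough to prove that any two consecutive elements $u<v$ of this set satisfy
$v-u\le|M|\eta$. Let $H=\{k:x_k\ge v\}$, a nonempty set of matched nodes.
Choose $i\in H$ to minimize the surplus $s_{i'}(\gamma)$ of its partner, and
let $\lambda$ be this minimum. By \eqref{eq:tilt},
\begin{equation}\label{eq:strict}
 s_k(\gamma)>s_{k'}(\gamma)\ge\lambda\qquad\text{for every }k\in H.
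\end{equation}
Let $j$ be a best option of $i'$ under $\gamma$. Either $j$ is unmatched, or
$s_j(\gamma)\le\lambda$ by \eqref{eq:mono}. In both cases $j\notin H$, and
therefore $x_j\le u$. By \eqref{eq:strict}, Lemma \ref{lem:walk} applies to
$i$ and $\lambda$. Together with \eqref{eq:compare}, it gives
\[
 \lambda-|M|\eta\;\le\;s_{i'}(g)\;\le\;\lambda+x_{i'}+x_j
 \;\le\;\lambda-v+u\,.\qedhere
\]
\end{proof}

The two lemmas also supply the facts about exact solutions that we need.
These are essentially known \cite{KT,Azar}.

\begin{corollary}\label{cor:margin}
Suppose $(M,\bar\gamma)$ is a stable outcome with margin $\sigma>0$. Then
$M$ has a balanced allocation. Every balanced allocation $\gamma$ on $M$
satisfies
\begin{equation}\label{eq:margin}
 \gamma_i\ge s_i(\gamma)\ge\sigma\ \text{ for matched $i$},\qquad
 \gamma_i+\gamma_j-w_{ij}\ge\sigma\ \text{ for }(i,j)\in E\setminus M.
\end{equation}
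In particular, $(M,\gamma)$ is an NB solution.
\end{corollary}

\begin{proof}
Existence follows from Lemma \ref{lem:round}, since $\bar\gamma$ is
$\eta$-balanced for some $\eta$. Let $\gamma$ be balanced. Each edge of $M$
has an endpoint $i$ with $\gamma_i\ge\bar\gamma_i$. Lemma \ref{lem:walk},
applied to the pair $(\gamma,\bar\gamma)$ with $\eta=0$ and
$\lambda=\sigma$, gives $s_i(\gamma)=s_{i'}(\gamma)\ge\sigma$. Every edge of
$G$ has a matched endpoint, because $\bar\gamma$ is stable and the weights
are positive. The rest of \eqref{eq:margin} now follows from \eqref{eq:min}.
\end{proof}

\section{Fixed point properties: Proof of Lemma \ref{lem:key}}
\label{sec:fixed}

By Corollary \ref{cor:margin}, $\cF$ is nonempty and consists of the vectors
$A(\gamma)$ with $\gamma$ balanced. Fix a balanced $\gamma$ and a message
vector $\beta$ with $\rho=\|\beta-A(\gamma)\|\le\sigma/2$. We compute the
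offers at $\beta$.

By \eqref{eq:margin}, the quantity $w_{ij}-\bet{i}{j}-\bet{j}{i}$ is at
least $2\sigma-2\rho\ge0$ on the edges of $M$, and at most
$-\sigma+2\rho\le0$ on the other edges. So \eqref{eq:offer} becomes
\[
 \off{i'}{i}=\tfrac12(w_{ii'}+\bet{i}{i'}-\bet{i'}{i}),\qquad
 \off{j}{i}=(w_{ij}-\bet{j}{i})_+\quad\text{for }(i,j)\in E\setminus M.
\]
Put $g_i=\off{i'}{i}$ at matched nodes and $g_i=0$ elsewhere. Then $g$ is an
allocation. Balance means that
$\gamma_i=\frac12(w_{ii'}+a_i(\gamma)-a_{i'}(\gamma))$, so
$\|g-\gamma\|\le\rho$. For $(i,j)\in E\setminus M$, using \eqref{eq:margin}
again,
\begin{equation}\label{eq:outside}
 \off{j}{i}\le(w_{ij}-\gamma_j+\rho)_+\le(\gamma_i-\sigma+\rho)_+\le
 \begin{cases}
  g_i-(\sigma-2\rho)&\text{if $i$ is matched,}\\
  0&\text{otherwise.}
 \end{cases}
\end{equation}
Thus no offer to $i$ exceeds $g_i$, and
\begin{equation}\label{eq:local}
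 \Gamma(\beta)=g,\qquad
 (\sT\beta)_{i\backslash j}=
 \begin{cases}
  \max_{k\in\di\setminus j}(w_{ik}-\bet{k}{i})_+&\text{if }(i,j)\in M,\\
  g_i&\text{if }(i,j)\in E\setminus M.
 \end{cases}
\end{equation}

\begin{proof}[Proof (Lemma \ref{lem:key})]
For (a), take $\beta=A(\gamma)$. Then $\rho=0$ and $g=\gamma$, so
\eqref{eq:local} says that $\Gamma(\beta)=\gamma$ and $\sT\beta=\beta$.

For (b), choose $\gamma$ with $\rho=U(\beta)$, and let
$\eta=\|\sT\beta-\beta\|$. The second case of \eqref{eq:local} gives
$|\bet{i}{j}-g_i|\le\eta$ for $(i,j)\in E\setminus M$. Substituting this in
the first case gives $|\bet{i}{i'}-a_i(g)|\le2\eta$ for matched $i$. Hence
$\|\beta-A(g)\|\le2\eta$. Moreover, $s_i(g)$ is within $2\eta$ of
\[
 g_i-\bet{i}{i'}=\tfrac12(w_{ii'}-\bet{i}{i'}-\bet{i'}{i}),
\]
which is symmetric in $i$ and $i'$. So $g$ is $4\eta$-balanced. By Lemma
\ref{lem:round}, there is a balanced allocation $\hat\gamma$ with
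$\|g-\hat\gamma\|\le4|M|^2\eta\le n^2\eta$. Since $A$ is nonexpansive and
$n\ge2$,
\[
 U(\beta)\le\|\beta-A(\hat\gamma)\|\le(2+n^2)\,\eta\le2n^2\eta\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:pairing})]
Apply \eqref{eq:outside} with $\beta=\alpha^t$ and
$A(\gamma)=\alpha^\infty$. Here $\rho\le\sigma/3$, so $\sigma-2\rho>0$. Also
$g_i\ge\sigma-\rho>0$ for matched $i$.
\end{proof}

\noindent\emph{Remark.} The correspondence between fixed points and NB
solutions \cite[Theorem 1]{KBBCM} follows as well. It assumes that the
fractional matching LP has a unique optimum, and that this optimum is a
matching $M$. By LP duality, every stable outcome then uses $M$. By strict
complementarity \cite{GT}, some dual optimum is positive at all matched nodes
and has positive slack on all edges outside $M$. It is thus a stable outcome
with positive margin. A fixed point is the limit of its own trajectory, and
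we showed that all limits lie in $\cF$. By Lemma \ref{lem:key}(a), $\Gamma$
and $A$ are therefore inverse bijections between the fixed points and the
allocations of NB solutions.

\appendix

\section{Proof of Lemma \ref{lem:residual}}\label{app:residual}

As in \cite{BB}, we bound the distances between all pairs of iterates
recursively; see also \cite{Bruck,CSV}. Since the best constant is not
needed, we can check an explicit upper bound instead of solving the
recursion.

\begin{proof}
All the vectors $\beta^k$ and $\sT\beta^k$ lie within $\rho$ of the fixed
point, hence within $2\rho$ of each other. Let
$h=(\kappa(1-\kappa)t)^{-1/2}$. The claim is trivial if $h\ge1$, so assume
$h<1$ and set
\[
 r=1-h,\qquad p=1-\kappa+\kappa/r,\qquad q=1-\kappa+\kappa r,\qquad
 \phi_{k,l}=p^{k-t}q^{l-t}.
\]
Then $0<q<1$ and $pq=1+\kappa(1-\kappa)h^2/r\ge1+1/t$, so $(pq)^t\ge2$. We
prove by induction on $k+l$ that, for $0\le k\le l\le t$,
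\begin{align}
 \|\beta^k-\beta^l\|&\le4\rho\,(1-\phi_{k,l}),\label{eq:first}\\
 \|\beta^k-\sT\beta^l\|&\le4\rho\,(1-r\phi_{k,l}).\label{eq:second}
\end{align}
If $k=l$, then \eqref{eq:first} holds because $\phi_{k,k}=(pq)^{k-t}\le1$.
If $k<l$, expanding $\beta^l$ by \eqref{eq:update} gives
\begin{align*}
 \|\beta^k-\beta^l\|
 &\le(1-\kappa)\|\beta^k-\beta^{l-1}\|+\kappa\|\beta^k-\sT\beta^{l-1}\|\\
 &\le4\rho\,(1-q\,\phi_{k,l-1})=4\rho\,(1-\phi_{k,l}).
\end{align*}
If $k=0$, then \eqref{eq:second} holds because
$\phi_{0,l}=q^l(pq)^{-t}\le1/2$. If $k>0$, we expand $\beta^k$, and use the
nonexpansiveness of $\sT$ and the identity $(1-\kappa)r+\kappa=rp$:
\begin{align*}
 \|\beta^k-\sT\beta^l\|
 &\le(1-\kappa)\|\beta^{k-1}-\sT\beta^l\|+\kappa\|\beta^{k-1}-\beta^l\|\\
 &\le4\rho\,(1-rp\,\phi_{k-1,l})=4\rho\,(1-r\phi_{k,l}).
\end{align*}
This completes the induction. At $k=l=t$, inequality \eqref{eq:second} reads
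$\|\beta^t-\sT\beta^t\|\le4\rho h$.
\end{proof}

\end{document}
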